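\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.05in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\numberwithin{remark}{section}
\newcommand{\Nb}{\mathbb N}
\newcommand{\Cb}{\mathbb C}
\newcommand{\dd}{\,{\rm d}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{A TELESCOPING IDENTITY FOR THE STATIONARY DISTRIBUTION OF THE
BLOCK COUNTING PROCESS}

\begin{quote}\small
\textsc{Abstract.}
In two-type population models with mutation and selection, the block counting
process records how many lines are still potentially ancestral. Cordero and
M\"ohle determined its stationary distribution for the Moran model. We give a
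short elementary proof of their theorem. After multiplication by a suitable
weight, the balance equations telescope. Summation gives the generating
function, and one substitution gives its coefficients. The same computation
covers the Kingman model, without a passage to the limit. We also give short
proofs of their formulas for the star-shaped model and of their criterion for a
geometric stationary distribution.

\medskip\noindent
Keywords: Moran model; Wright--Fisher model; ancestral selection graph;
Fearnhead's recursion.

\medskip\noindent
2020 Mathematics Subject Classification: Primary 60J27; Secondary 92D15, 33C20
\end{quote}

\section{Introduction}\label{s1}
Under selection, the ancestry of a sample can be described by the ancestral
selection graph of Krone and Neuhauser \cite{KN97}. Ordering its lines and
discarding those that cannot be ancestral produces the pruned lookdown graph.
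This graph was constructed in \cite{LKBW15} for the Wright--Fisher diffusion, in
\cite{BLW16} for the $\Lambda$-Wright--Fisher model and in \cite{C17} for the
Moran model. Its number of lines is the block counting process, whose stationary
distribution determines the type distribution of the common ancestor. In the
diffusion case the stationary tail probabilities obey a recursion going back to
Fearnhead \cite{F02}, and Taylor \cite{T07} found an integral formula that
encodes their generating function (see also \cite{KHB13}).

Cordero and M\"ohle \cite[Thm.~4.1]{CM} solved the corresponding recursion for
the Moran model. They derive a singular differential equation for the generating
function and solve it by variation of constants. They then identify the solution
in terms of Appell's function $F_1$ and apply a transformation formula of Appell
to reach the coefficients. Their formulas for the Kingman model
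\cite[Thm.~6.1]{CM} are obtained by letting $N\to\infty$, using a convergence
result from \cite{KHB13}. Those for the star-shaped model \cite[Thm.~7.1]{CM}
come from a general integro-differential equation. We know of no other complete
proof of these theorems. The closest later work is by Baake, Cordero, Di Gaspero
and Wakolbinger \cite{BCDW}. It relates such stationary distributions to the
absorption probabilities of birth-death processes with killing, extending a
relation from \cite{BCD24}.

Our aim is to prove the theorem for the Moran model directly from the transition
rates. The weight we use is a product of three powers, and its logarithmic
derivative consists of the three rates in the balance equation. This makes the
balance equations telescope (Lemma~\ref{tel}). Beyond that, only the binomial
series and the beta integral are needed. No differential equation has to be
solved, and no property of hypergeometric functions is used except their
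definition. The underlying device, attacking a recursion with linear
coefficients through a weight with rational logarithmic derivative, is classical
and goes back to Laplace. Remark~\ref{debt} records what the proof shares with
\cite{CM}.

The plan is as follows. Section~\ref{s2} derives the balance equations.
Section~\ref{s3} contains the main theorem and its proof, together with a product
formula that comes out of the same identity. Section~\ref{s4} applies this proof
to the Kingman model. Sections~\ref{s5} and~\ref{s6}, which are independent of
the main argument, deal with the star-shaped model and with the geometric law.

\section{Preliminaries: balance equations}\label{s2}
Put $[n]:=\{1,\dots,n\}$, $D:=\{z\in\Cb:|z|<1\}$ and $D_*:=D\setminus(-1,0]$.
Complex integrals are taken along line segments. The notation for factorials and
hypergeometric series is fixed in Appendix~\ref{app}. For each chain below,
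$(p_n)$ denotes the stationary distribution, and
\[
a_n:=\sum_{k>n}p_k,\qquad g(z):=\sum_{n\ge1}p_nz^n .
\]
Adding the stationarity equations of the states $1,\dots,n$ shows that the flux
out of $[n]$ equals the flux into $[n]$. Taking differences recovers the
stationarity equations. Hence, for an irreducible positive recurrent chain, these
flux equations single out $(p_n)$ among probability vectors.

\subsection{The Moran model}
The parameters are $N>1$, $s>0$ and $u_0,u_1\ge0$. The block counting process
lives on $[N]$. It jumps from $k$ to $k+1$ at rate $k(N-k)s/N$ and to each
$\ell<k$ at rate $u_0$. In addition it jumps to $k-1$ at rate
$(k-1)(k/N+u_1)$. Set
\[
\alpha:=Nu_1,\qquad \kappa:=Nu_0,\qquad b_n:=(N-n)s,\qquad d_n:=n+\alpha .
\]
The flux equation for $[n]$, divided by $n/N$, is
\begin{equation}\label{bal}
b_np_n=d_{n+1}p_{n+1}+\kappa a_n,\qquad n\in[N],
\end{equation}
where $p_{N+1}=a_N=0$.

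\subsection{The $\Lambda$-Wright--Fisher model}
The parameters are a finite measure $\Lambda$ on $[0,1]$, $\sigma>0$ and
$\theta_0,\theta_1\ge0$. Write $\theta:=\theta_0+\theta_1$,
$m_0:=\Lambda(\{0\})$, $m_1:=\Lambda(\{1\})$ and
$\lambda_{k,j}:=\int_{[0,1]}x^{j-2}(1-x)^{k-j}\Lambda({\rm d}x)$. The block
counting process lives on $\Nb$. It jumps from $k$ to $k+1$ at rate $k\sigma$ and
to $\ell<k$ at rate
\[
\binom{k}{\ell-1}\lambda_{k,k-\ell+1}+\theta_0+(k-1)\theta_1 1_{\{\ell=k-1\}} .
\]
It is dominated by a Yule process and so does not explode. When it is positive
recurrent, the flux equations are
\begin{equation}\label{balL}
n\sigma p_n=n\theta_1p_{n+1}+n\theta_0a_n+\Phi_n,\qquad
\Phi_n:=\sum_{k>n}p_k\sum_{j=0}^{n-1}\binom kj\lambda_{k,k-j},\qquad n\in\Nb.
\end{equation}
In the Kingman model, $\Lambda=m_0\delta_0$ with $m_0>0$, we have
$\Phi_n=m_0\binom{n+1}{2}p_{n+1}$. In the star-shaped model,
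$\Lambda=m_1\delta_1$ with $m_1>0$, we have $\Phi_n=m_1a_n$. Both chains are
positive recurrent. The first has drift at most $k\sigma-m_0\binom k2$ at $k$,
and the second jumps to $1$ at rate at least $m_1$ from every other state.

\section{Solving the recursion for the Moran model}\label{s3}
Let $\beta:=\kappa/(1+s)$. For $n\in\Nb_0$ and $y\in D_*$ define, with principal
branches,
\[
W(y):=\frac{y^{\alpha}(1-y)^{\beta}}{(1+sy)^{N+\alpha+\beta}},\qquad
W_n(y):=y^nW(y),\qquad w_n(y):=\frac{W_n(y)}{(1-y)(1+sy)} .
\]
If $u_0>0$, the integrals $I_n:=\int_0^1w_n(y)\dd y$ are finite and strictly
decreasing in $n$.

\begin{theorem}[Cordero and M\"ohle]\label{main}
Consider the Moran model with $s>0$ and $u_0,u_1\ge0$.
\begin{itemize}
\item[(i)] If $u_0=0$, then for $n\in[N]$ and $z\in\Cb$
\[
p_n=\frac{1}{{}_2F_1(1,1-N;\alpha+2;-s)}\,
\frac{(N-1)^{\downarrow}_{n-1}\,s^{n-1}}{(\alpha+2)^{\uparrow}_{n-1}},\qquad
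g(z)=z\,\frac{{}_2F_1(1,1-N;\alpha+2;-sz)}{{}_2F_1(1,1-N;\alpha+2;-s)}.
\]
\item[(ii)] If $u_0>0$, then for $z\in D_*$ and $n\in[N]$
\begin{align}
g(z)&=\frac{\kappa}{(I_0-I_1)\,W(z)}\int_0^z(I_1-I_0\xi)\,w_0(\xi)\dd\xi,
\label{pgf}\\
p_n&=\frac{\kappa}{I_0-I_1}
\left[\frac{I_1}{\alpha+1}\,q_{n,1}-\frac{I_0}{\alpha+2}\,q_{n,2}\right].
\label{pmf}
\end{align}
Here, for $i\in\{1,2\}$ and with $B_{m,i}:=(-N+i-1)^{\uparrow}_m(-s)^m$,
\begin{equation}\label{q}
q_{n,i}:=\sum_{m=0}^{n-i}\frac{B_{m,i}}{(\alpha+i+1)^{\uparrow}_m}\;
{}_3F_2(m+1,\,1-\beta,\,m-n+i;\ \alpha+m+i+1,\,1;\ 1+s).
\end{equation}
In particular, $q_{1,1}=1$ and $q_{1,2}=0$.
\end{itemize}
\end{theorem}

\begin{remark}
This is \cite[Thm.~4.1]{CM}. In the notation used there, $N\rho_0=\beta$ and
$I_i^N=s^{N+\alpha+\beta+1}I_i$. We have corrected two misprints. The factor $z$
in (i), which is forced by $g(0)=0$, is missing there, and the range of $i$ in
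\eqref{q} is printed as $\{0,1\}$.
\end{remark}

The proof rests on one identity.

\begin{lemma}[Telescoping]\label{tel}
Let $T_n:=d_np_n(w_{n-1}-w_n)-\kappa a_{n-1}w_n$. For $n\in[N]$, on $(0,1)$,
\begin{align}
W_n'&=d_n(w_{n-1}-w_n)-b_n(w_n-w_{n+1})-\kappa w_n,\label{der}\\
p_nW_n'&=T_n-T_{n+1}.\label{tele}
\end{align}
\end{lemma}

\begin{proof}
For every $n\in\Nb_0$ we can write
\begin{equation}\label{fac}
W_n(y)=\Big(\frac{y}{1+sy}\Big)^{n+\alpha}\Big(\frac{1-y}{1+sy}\Big)^{\beta}
\Big(\frac{1}{1+sy}\Big)^{N-n}.
\end{equation}
Each factor contributes one term to the logarithmic derivative:
\begin{equation}\label{log}
(1+sy)\,\frac{W_n'(y)}{W_n(y)}=\frac{d_n}{y}-\frac{\kappa}{1-y}-b_n .
\end{equation}
Multiplying by $W_n/(1+sy)=(1-y)w_n$ gives \eqref{der}. Now multiply \eqref{der}
by $p_n$. Replace $b_np_n$ using \eqref{bal}, and replace $\kappa p_n$ by
$\kappa(a_{n-1}-a_n)$. The two terms containing $a_nw_n$ cancel, and what remains
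is \eqref{tele}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
\textbf{(i):} Here \eqref{bal} says $p_{n+1}/p_n=(N-n)s/(n+1+\alpha)$. Since
$(N-1)^\downarrow_ks^k=(1-N)^\uparrow_k(-s)^k$, both formulas follow on
normalising.

\textbf{(ii):} Sum \eqref{tele} over $n\in[N]$. As $T_{N+1}=0$ and $a_0=1$,
\begin{equation}\label{sum}
(Wg)'=T_1=d_1p_1w_0-(d_1p_1+\kappa)w_1 .
\end{equation}
The function $Wg$ vanishes at $0$ because $g(0)=0$, and at $1$ because $\beta>0$.
Integrating over $(0,1)$ therefore gives $d_1p_1I_0=(d_1p_1+\kappa)I_1$. With
$C:=\kappa/(I_0-I_1)$, this means $d_1p_1=CI_1$ and $d_1p_1+\kappa=CI_0$.
Integrating over $(0,z)$ then gives
\begin{equation}\label{gQ}
g(z)=C\big(I_1Q_1(z)-I_0Q_2(z)\big),\qquad
Q_i(z):=\frac1{W(z)}\int_0^zw_{i-1}(\xi)\dd\xi .
\end{equation}
This is \eqref{pgf} on $(0,1)$, and hence on $D_*$, where both sides are
holomorphic.

For \eqref{pmf} it remains to check that $z^n$ has coefficient
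$q_{n,i}/(\alpha+i)$ in $Q_i$. Let $0<z<1/(2+s)$, so that $c:=(1+s)z/(1-z)<1$.
Substitute $\xi=z(1-t)/(1+szt)$ with $t\in(0,1)$. Passing from $y=z$ to $y=\xi$
multiplies the three bases in \eqref{fac} by $1-t$, $1+ct$ and $1+szt$,
respectively. Moreover,
\[
\frac{{\rm d}\xi}{(1-\xi)(1+s\xi)}=-\frac{z}{1-z}\,\frac{{\rm d}t}{1+ct}.
\]
Consequently,
\begin{equation}\label{Q}
Q_i(z)=\frac{z^i}{1-z}\int_0^1(1-t)^{\alpha+i-1}(1+szt)^{N+1-i}
(1+ct)^{\beta-1}\dd t .
\end{equation}
Insert the series $(1+szt)^{N+1-i}=\sum_mB_{m,i}(zt)^m/m!$ and
$(1+ct)^{\beta-1}=\sum_k\binom{\beta-1}{k}(ct)^k$. The beta integral gives
\[
Q_i(z)=\sum_{m,k\ge0}\frac{B_{m,i}}{m!}\binom{\beta-1}{k}(1+s)^k\,
\frac{(m+k)!}{(\alpha+i)^{\uparrow}_{m+k+1}}\cdot\frac{z^{i+m+k}}{(1-z)^{k+1}} .
\]
Since $c<1$, the series converges absolutely, also after the last fraction is
expanded in powers of $z$. In that fraction, $z^n$ has coefficient
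$\binom{n-i-m}{k}$ if $m\le n-i$, and $0$ otherwise. Finally,
\[
\binom{\beta-1}{k}\binom{n-i-m}{k}
=\frac{(1-\beta)^\uparrow_k(m-n+i)^\uparrow_k}{(1)^\uparrow_k\,k!},\qquad
\frac{(m+k)!}{m!\,(\alpha+i)^{\uparrow}_{m+k+1}}
=\frac{(m+1)^\uparrow_k}
{(\alpha+i)(\alpha+i+1)^\uparrow_m(\alpha+m+i+1)^\uparrow_k}.
\]
So the sum over $k$ is the ${}_3F_2$ in \eqref{q}, and the coefficient of $z^n$
is $q_{n,i}/(\alpha+i)$.
\end{proof}

\begin{remark}\label{debt}
Equation \eqref{sum} is an integrated form of the differential equation in
\cite[Lemma~4.2]{CM}. The substitution is that of \cite[Lemma~B.1]{CM} with $t$
replaced by $1-t$. In this orientation the binomial series gives \eqref{q} at
once, which is why Appell's function and its transformation are not needed.
\end{remark}

The theorem was obtained by summing \eqref{tele} over $n$. Integrating it over
$y$ instead replaces the double sums in \eqref{pmf} by a single positive term.

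\begin{corollary}[Product formula]\label{prod}
If $u_0>0$, then for $n\in[N]$
\[
p_n=\frac{b_1\cdots b_{n-1}}{d_1\cdots d_n}\,\frac{\kappa I_n}{I_0-I_1},\qquad
a_n=\frac{b_1\cdots b_n}{d_1\cdots d_n}\,\frac{I_n-I_{n+1}}{I_0-I_1}.
\]
\end{corollary}

\begin{proof}
For $n\ge1$, $W_n$ vanishes at $0$ and at $1$. By \eqref{tele}, every $T_n$ has
the same integral over $(0,1)$ as $T_1$, namely $0$. Together with the integral
of \eqref{der}, this gives
\[
d_np_n(I_{n-1}-I_n)=\kappa a_{n-1}I_n,\qquad
d_n(I_{n-1}-I_n)=b_n(I_n-I_{n+1})+\kappa I_n .
\]
Subtracting the first equation from $a_{n-1}$ times the second yields
$d_na_n(I_{n-1}-I_n)=b_na_{n-1}(I_n-I_{n+1})$. Iteration gives $a_n$, and the
first equation then gives $p_n$.
\end{proof}

\begin{remark}
Product formulas of this shape, with absorption probabilities in place of the
$I_n$, hold for general birth and death rates \cite[Thm.~1.2]{BCDW}. Integrals
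of the same type as $I_n$ describe hitting times of the Ehrenfest process
\cite{FR12}.
\end{remark}

\section{Solving the recursion for the Wright--Fisher diffusion model}\label{s4}
Let $\Lambda=m_0\delta_0$. Dividing \eqref{balL} by $nm_0/2$ gives \eqref{bal}
for all $n\in\Nb$, now with
\[
\alpha:=2\theta_1/m_0,\qquad \kappa=\beta:=2\theta_0/m_0,\qquad
b_n=b:=2\sigma/m_0,\qquad d_n:=n+\alpha .
\]
Put $s:=0$ and $W(y):=y^\alpha(1-y)^\beta e^{-by}$. Define $W_n$, $w_n$ and $I_n$
from $W$ as in Section~\ref{s3}.

\begin{theorem}[Cordero and M\"ohle]\label{WF}
Consider the Kingman model with $\sigma>0$ and $\theta_0,\theta_1\ge0$.
\begin{itemize}
\item[(i)] If $\theta_0=0$, then for $n\in\Nb$ and $z\in\Cb$
\[
p_n=\frac{1}{{}_1F_1(1;\alpha+2;b)}\,\frac{b^{n-1}}{(\alpha+2)^\uparrow_{n-1}},
\qquad g(z)=z\,\frac{{}_1F_1(1;\alpha+2;bz)}{{}_1F_1(1;\alpha+2;b)}.
\]
\item[(ii)] If $\theta_0>0$, then \eqref{pgf} holds for $z\in D$ and \eqref{pmf}
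holds for $n\in\Nb$, where $q_{n,i}$ is given by \eqref{q} with $s=0$ and
$B_{m,i}:=b^m$.
\end{itemize}
\end{theorem}

\begin{remark}
In \eqref{pgf} the same argument is used for $z$ and $\xi$ in the powers
$z^\alpha$ and $\xi^\alpha$, and the value at $z=0$ is taken by continuity. The
theorem is \cite[Thm.~6.1]{CM} with two misprints corrected. These are the factor
$z$ in (i) and the denominator belonging to $q_{n,2}$, which must be
$2\theta_1+2m_0$.
\end{remark}

\begin{proof}
\textbf{(i):} Iterate $p_{n+1}/p_n=b/(n+1+\alpha)$ and normalise.

\textbf{(ii):} The new $W_n$ satisfies \eqref{log}, so Lemma~\ref{tel} holds for
all $n\in\Nb$. For $y\in(0,1)$ we have
$|T_n(y)|\le(d_n+\kappa)y^{n-1}w_0(y)\to0$. Summation therefore gives
\eqref{sum}, and \eqref{gQ} follows as before. The substitution is now
$\xi=z(1-t)$. It yields \eqref{Q} with $(1+szt)^{N+1-i}$ replaced by
$e^{bzt}=\sum_mb^m(zt)^m/m!$. This expression is holomorphic in $D$, so
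\eqref{pgf} holds on $D$. The computation of the coefficients is unchanged.
\end{proof}

\section{Solving the recursion for the star-shaped model}\label{s5}
Let $\Lambda=m_1\delta_1$. In terms of the tail probabilities, \eqref{balL}
becomes
\begin{equation}\label{balS}
n\big(\sigma a_{n-1}-(\sigma+\theta)a_n+\theta_1a_{n+1}\big)=m_1a_n,
\qquad n\in\Nb .
\end{equation}
Put $H(z):=\sigma z^2-(\sigma+\theta)z+\theta_1$. If $\theta_1>0$, then
$H(0)>0\ge H(1)$. The roots $x_\pm:=(\sigma+\theta\pm d)/(2\sigma)$, where
$d:=\sqrt{(\sigma+\theta)^2-4\sigma\theta_1}$, then satisfy $0<x_-\le1\le x_+$.
The last two inequalities are strict if $\theta_0>0$. Define
\[
V(u):=\Big(\frac{1-u/x_-}{1-u/x_+}\Big)^{m_1/d}\quad\text{if }d>0,\qquad
V(u):=\exp\Big(-\frac{m_1u}{\sigma(1-u)}\Big)\quad\text{if }d=0 .
\]
The second case occurs only for $\theta_0=0$ and $\theta_1=\sigma$.

\begin{theorem}[Cordero and M\"ohle]\label{SS}
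Consider the star-shaped model with $\sigma>0$ and $\theta_0,\theta_1\ge0$.
\begin{itemize}
\item[(i)] If $\theta_1=0$, put $\gamma:=m_1/(\sigma+\theta_0)$ and
$r:=\sigma/(\sigma+\theta_0)$. Then for $n\in\Nb$ and $z\in D$
\[
p_n=\frac{n\theta_0+m_1}{n(\sigma+\theta_0)+m_1}\,
\frac{(n-1)!\,r^{n-1}}{(1+\gamma)^\uparrow_{n-1}},\qquad
g(z)=1-(1-z)\,{}_2F_1(1,1;1+\gamma;rz).
\]
\item[(ii)] If $\theta_1>0$, then for $z\in D\setminus\{x_-\}$
\[
g(z)=z\Big(1-\frac{\sigma(1-z)}{H(z)V(z)}\int_z^{x_-}V(u)\dd u\Big),\qquad
p_1=1-\frac{\sigma}{\theta_1}\int_0^{x_-}V(u)\dd u,
\]
where one continuous branch of $V$ is used along the segment $[z,x_-)$, with
$V(0)=1$ in the formula for $p_1$.
\end{itemize}
\end{theorem}

\begin{proof}
\textbf{(i):} By \eqref{balS}, $a_n=n!\,r^n/(1+\gamma)^\uparrow_n$. Now use
$p_n=a_{n-1}-a_n$ and $g(z)=1-(1-z)\sum_{n\ge0}a_nz^n$.

\textbf{(ii):} As in \cite{CM}, we work with $f(z):=\sum_{n\ge1}a_nz^{n-1}$, for
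which $g(z)=z(1-(1-z)f(z))$. The bracket in \eqref{balS} is the coefficient of
$z^n$ in $\sigma z+H(z)f(z)$. So \eqref{balS} says $\sigma+(Hf)'=m_1f$. Since
$V'/V=-m_1/H$, it follows that
\[
(HfV)'=-\sigma V .
\]
As $u\to x_-$ along the segment, $V(u)\to0$ and $H(u)f(u)$ stays bounded. The
bound is clear if $x_-<1$. If $x_-=1$, it follows from $|f(u)|\le1/(1-|u|)$ and
$|1-u|/(1-|u|)\le|1-z|/(1-|z|)$. Hence
$H(z)f(z)V(z)=\sigma\int_z^{x_-}V(u)\dd u$, which is the formula for $g$. Taking
$z=0$ gives $p_1=1-f(0)$.
\end{proof}

\section{Geometric law in the $\Lambda$-model}\label{s6}
We close with the criterion of \cite[Prop.~3.1]{CM}. Assume that the block
counting process is positive recurrent. Fix $\rho\in(0,1)$ and put
$\varphi(x):=(1-x)/(1-\rho x)$ and
$K:=\theta_1\rho^2-(\sigma+\theta)\rho+\sigma$.

\begin{proposition}[Cordero and M\"ohle]\label{geo}
These four statements are equivalent.
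\begin{enumerate}
\item $p_n=(1-\rho)\rho^{n-1}$ for all $n\in\Nb$.
\item $m_0=0$ and
$\int_{(0,1]}\big[(1-\rho)(1-x)^n+\rho-\varphi(x)^n\big]x^{-2}\Lambda({\rm d}x)=nK$
for all $n\in\Nb$.
\item $m_0=m_1=0$ and
$(1-\rho)\int\big[\varphi(x)^n/(1-\rho x)-(1-x)^n\big]x^{-1}\Lambda({\rm d}x)=K$
for all $n\in\Nb_0$.
\item $m_0=m_1=0$, $\rho(1-\rho)\int(1-\rho x)^{-1}\Lambda({\rm d}x)=K$, and
\begin{equation}\label{mom}
\int(1-x)^n\Lambda({\rm d}x)
=(1-\rho)\int\varphi(x)^n\frac{\Lambda({\rm d}x)}{(1-\rho x)^2},
\qquad n\in\Nb_0 .
\end{equation}
\end{enumerate}
If they hold and $\Lambda\ne0$, then $\int x^{-1}\Lambda({\rm d}x)=\infty$.
\end{proposition}

\begin{proof}
Let $h_n(x)$, $n\in\Nb_0$, be the integrand in (2). Then $h_0=0$ and
$h_1(x)=\rho(1-\rho)/(1-\rho x)$. Since $1-\varphi(x)=(1-\rho)x/(1-\rho x)$,
\[
h_{n+1}-h_n=\frac{1-\rho}{x}\Big[\frac{\varphi^n}{1-\rho x}-(1-x)^n\Big],\qquad
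h_{n+2}-2h_{n+1}+h_n
=(1-\rho)\Big[(1-x)^n-\frac{(1-\rho)\varphi^n}{(1-\rho x)^2}\Big].
\]
In particular, $h_n$ extends continuously to $[0,1]$. Put
$A_n:=\int_{[0,1]}h_n\dd\Lambda$.

We first evaluate $\Phi_n$ for the law in (1). Let $L$ have this law, and let $M$
count the successes among the first $L$ trials of an independent Bernoulli
sequence with success probability $1-x\in(0,1)$. If $\tau_n$ is the index of the
$n$th success, then $P(M\ge n)=E[\rho^{\tau_n-1}]=\rho^{n-1}\varphi(x)^n$.
Therefore
\[
\sum_{k>n}p_k\sum_{j<n}\binom kj(1-x)^jx^{k-j}
=P(L>n)-P(M\ge n)+P(L=M=n)=\rho^{n-1}x^2h_n(x).
\]
After division by $x^2$, both sides are continuous on $[0,1]$, so
$\Phi_n=\rho^{n-1}A_n$. By \eqref{balL}, statement (1) is thus equivalent to
$A_n=nK$ for all $n\in\Nb_0$.

Suppose that $A_n=nK$ for all $n$. The second differences of $(A_n)$ vanish,
which is \eqref{mom} with integrals over $[0,1]$. A finite measure on $[0,1]$ is
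determined by its moments, so for all measurable $F\ge0$
\begin{equation}\label{inv}
\int F(1-x)\Lambda({\rm d}x)
=(1-\rho)\int F(\varphi(x))\frac{\Lambda({\rm d}x)}{(1-\rho x)^2}.
\end{equation}
The indicators of $\{1\}$ and $\{0\}$ give $m_0=(1-\rho)m_0$ and
$m_1=m_1/(1-\rho)$. Hence $m_0=m_1=0$. Statements (2), (3) and (4) now express
$A_n=nK$ directly, through first differences, and through $A_1$ and second
differences, respectively. Conversely, each of them implies $A_n=nK$, because
$A_0=0$.

Finally, $F(y)=1/(1-y)$ in \eqref{inv} gives
$\int x^{-1}\Lambda({\rm d}x)=\int x^{-1}(1-\rho x)^{-1}\Lambda({\rm d}x)$. The
second integrand is strictly larger on $(0,1)$. So both integrals are infinite
unless $\Lambda=0$.
\end{proof}

\appendix
\section{Notation for special functions}\label{app}
We write $(x)^\uparrow_k:=x(x+1)\cdots(x+k-1)$ and
$(x)^\downarrow_k:=x(x-1)\cdots(x-k+1)$, both equal to $1$ for $k=0$, and
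\[
{}_jF_l(x_1,\dots,x_j;y_1,\dots,y_l;z):=\sum_{k\ge0}
\frac{(x_1)^\uparrow_k\cdots(x_j)^\uparrow_k}
{(y_1)^\uparrow_k\cdots(y_l)^\uparrow_k}\,\frac{z^k}{k!}.
\]
The series terminates if some $x_i$ is a nonpositive integer, as happens in
\eqref{q}. The beta integral is used in the form
$\int_0^1t^k(1-t)^{x-1}\dd t=k!/(x)^\uparrow_{k+1}$ for $x>0$ and $k\in\Nb_0$.

\begin{thebibliography}{99}

\bibitem{BCD24}
E.~Baake, F.~Cordero, and E.~Di~Gaspero.
The mutation process on the ancestral line under selection.
arXiv:2306.03512.

\bibitem{BCDW}
E.~Baake, F.~Cordero, E.~Di~Gaspero, and A.~Wakolbinger.
Killing versus catastrophes in birth-death processes and an application to
population genetics. arXiv:2407.08478.

\bibitem{BLW16}
E.~Baake, U.~Lenz, and A.~Wakolbinger.
The common ancestor type distribution of a $\Lambda$-Wright--Fisher process with
selection and mutation. {\em Electron. Commun. Probab.}, 21(59):1--16, 2016.

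\bibitem{C17}
F.~Cordero.
Common ancestor type distribution: a Moran model and its deterministic limit.
{\em Stochastic Process. Appl.}, 127(2):590--621, 2017.

\bibitem{CM}
F.~Cordero and M.~M\"ohle.
On the stationary distribution of the block counting process for population
models with mutation and selection. arXiv:1805.04371. Statement numbers and
misprints refer to the arXiv version.

\bibitem{F02}
P.~Fearnhead.
The common ancestor at a nonneutral locus.
{\em J. Appl. Probab.}, 39(1):38--54, 2002.

\bibitem{FR12}
M.~Feuillet and P.~Robert.
On the transient behavior of Ehrenfest and Engset processes. arXiv:1108.6228.

\bibitem{KHB13}
S.~Kluth, T.~Hustedt, and E.~Baake.
The common ancestor process revisited.
{\em Bull. Math. Biol.}, 75(11):2003--2027, 2013.

\bibitem{KN97}
S.~M. Krone and C.~Neuhauser.
Ancestral processes with selection.
{\em Theor. Popul. Biol.}, 51(3):210--237, 1997.

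\bibitem{LKBW15}
U.~Lenz, S.~Kluth, E.~Baake, and A.~Wakolbinger.
Looking down in the ancestral selection graph: A probabilistic approach to the
common ancestor type distribution. {\em Theor. Popul. Biol.}, 103:27--37, 2015.

\bibitem{T07}
J.~E. Taylor.
The common ancestor process for a Wright--Fisher diffusion.
{\em Electron. J. Probab.}, 12(28):808--847, 2007.

\end{thebibliography}
\end{document}
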